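\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{A}{Problem A}
\newtheorem*{B}{Problem B}
\newtheorem*{C}{Problem C}
\numberwithin{equation}{section}

\newcommand{\I}{\mathbb I}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Arbitrary compactifications in extension theory]
{Arbitrary compactifications and universal compacta in extension theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{compactification, universal compactum, quasi-finite complex,
cohomological dimension}
\subjclass{Primary: 55M10; Secondary: 54F45, 54D35}

\begin{abstract}
We prove the equivalence of the following properties of an arbitrary
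CW-complex $P$:
\begin{itemize}
\item Each space $X$ with $P\in AE(X)$ has some compactification $bX$ with
$P\in AE(bX)$.
\item $P\in AE(\beta X)$ for each space $X$ with $P\in AE(X)$.
\end{itemize}
The same holds among separable metrizable spaces, where both properties are
equivalent to the existence of a universal compactum. We also find how much a
compactification has to raise cohomological dimension. A separable metrizable
space with $\dim_{\Q}X\le n$ always has a compactification with
$\dim_{\Q}\le n+1$, and this bound is sharp. On the other hand, there is a
Polish space with $\dim_{\Z}X\le2$ all of whose compactifications have
$\dim_G=\infty$ for every group $G$ that is not a rational vector space.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

We consider two questions of Dydak \cite[Problems 5--7]{dydak}, labelled as
in \cite{chi}.

\begin{A}
For which CW-complexes $P$ does every space $X$ with $P\in AE(X)$ admit a
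compactification $bX$ with $P\in AE(bX)$?
\end{A}

\begin{B}
For which CW-complexes $P$ is there a compactum with absolute extensor $P$
that contains a copy of every separable metrizable space $X$ with
$P\in AE(X)$?
\end{B}

This is the compact version of Problem B. A non-compact universal space exists
for every countable $P$ \cite{ols}.

Chigogidze \cite[Theorem 2.1]{chi} strengthened both requirements. In the
first he asked that $bX$ be $\beta X$, and in the second that the compactum
admit a $P$-invertible map onto the Hilbert cube. He proved that the
strengthened requirements are equivalent for countable $P$. Karasev \cite{kar}
showed that they characterize the complexes he called quasi-finite, and
Karasev and Valov \cite[Theorem 2.1]{kv1} removed the countability assumption
(see also \cite{cdsvv}). So quasi-finiteness is sufficient in Problems A and B.
For countable $P$ its necessity was known under additional hypotheses: when
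$bX$ can be chosen to dominate any prescribed metrizable compactification
\cite[Corollary 2.3]{kv1}, or when the universal compactum is an absolute
extensor for Polish spaces $X$ with $P\in AE(X)$ \cite[Theorem 3.5]{kv2}.

We show (Theorem \ref{T:main}) that no additional hypothesis is needed. For
every CW-complex, the requirements of Problems A and B are equivalent to their
strengthened forms in the corresponding class of spaces. The proof combines the
device of gluing bad spaces along one compactum, which goes back to Dydak and
Walsh \cite{dw1}, with a version of the connected pairs theorem of Karasev and
Valov \cite[Theorem 3.4]{kv2}.

When dimension cannot be preserved, one wants to know how much it must grow.

\begin{C}
Find the least $c(G,n)\le\infty$ such that every separable metrizable space
$X$ with $\dim_GX\le n$ has a compactification with $\dim_G\le c(G,n)$.
\end{C}

Dydak and Walsh \cite{dw1} constructed a space with $\dim_{\Z}=4$ whose
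compactifications all have $\dim_{\Z}\ge5$. Levin \cite{levin} lowered these
numbers to $2$ and $3$, for all non-trivial groups at once. The same papers
contain spaces of finite cohomological dimension for which that of $\beta X$ is
infinite. For arbitrary compactifications, however, the earlier results known
to us give only an increase by one, and no upper bound. We prove
(Corollary \ref{C:values}) that for $G\ne0$ and $n\ge2$
\[
c(G,n)=\begin{cases} n+1&\text{if $G$ is a vector space over $\Q$,}\\
\infty&\text{otherwise.}\end{cases}
\]
The formula also holds for $n=1$ if $G$ is a rational vector space or a torsion
group. We do not determine $c(G,1)$ for the remaining groups. The rational case
shows that Theorem \ref{T:main} has no analogue in which the compactification is
measured by a second complex.

\section{Results}\label{S:results}

Spaces other than CW-complexes are Tychonov, maps are continuous, and complexes
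$P$ are non-empty. A compactum is a compact Hausdorff space, and $\I=[0,1]$.
Following \cite{kv1}, we write $P\in AE(X)$ if the following holds: whenever
$A\subset X$ is closed, $u\colon X\to\I$ equals $1$ on $A$, and
$\varphi\colon\{u>0\}\to P$ is a map, $\varphi|A$ extends over $X$. For
metrizable or compact $X$ this is the usual condition that every map of a
closed subset to $P$ extends over $X$. For countable $P$ it agrees with the
definition used in \cite{chi}. The inequality $\dim_GX\le n$ means
$K(G,n)\in AE(X)$. Cohomology is \v Cech cohomology. We use the countable sum
theorem for $\dim_G$ in metrizable spaces, and Bockstein's theorem and
inequalities for compacta \cite{dra,kod,kuz}. We also need the factorization
theorem of Levin, Rubin and Schapiro \cite[Theorem 1.1]{lrs}:
\begin{itemize}
\item[(F)] If $P$ is a CW-complex and $Y$ is a compactum with $P\in AE(Y)$,
then every map $Y\to\I^\omega$ factors through a metrizable compactum $Z$ with
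$P\in AE(Z)$.
\end{itemize}

\subsection{Compactifications preserving an absolute extensor}

\begin{thm}\label{T:main}
Let $P$ be a CW-complex. Let $\CC$ be one of the following classes: all spaces,
metrizable spaces, separable metrizable spaces, Polish spaces, $\sigma$-compact
metrizable spaces. Put $\CC_P=\{X\in\CC\colon P\in AE(X)\}$. These conditions
are equivalent:
\begin{itemize}
\item[(a)] Every $X\in\CC_P$ has a compactification $bX$ with $P\in AE(bX)$.
\item[(b)] $P\in AE(\beta X)$ for every $X\in\CC_P$.
\item[(c)] There are a metrizable compactum $K_P$ with $P\in AE(K_P)$ and a map
$K_P\to\I^\omega$ to which every map $X\to\I^\omega$, $X\in\CC_P$, lifts.
\end{itemize}
For the last three classes they are also equivalent to:
\begin{itemize}
\item[(d)] Some compactum $Y$ with $P\in AE(Y)$ contains a copy of every
$X\in\CC_P$.
\end{itemize}
\end{thm}

\begin{proof}
Call a metrizable compactum $Z$ \emph{good} if $P\in AE(Z)$. Closed subsets of
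good compacta are good, and so are compacta that are unions of two good ones.
We first prove three claims.

\smallskip
\emph{Claim 1. Let $Y$ be a compactum. If every map $Y\to\I^r$, $r<\infty$, is
a uniform limit of maps factoring through good compacta, then $P\in AE(Y)$.}

Let $f\colon F\to P$ be a map of a closed set $F\subset Y$. Its image lies in a
finite subcomplex $M$. Embed $M$ in some $\I^r$, and let $\eta\colon B\to M$ be
a retraction of a closed $\varepsilon$-neighborhood of $M$. Extend $f$ to
$g\colon Y\to\I^r$. Choose a good $Z$ and maps $h\colon Y\to Z$,
$\varphi\colon Z\to\I^r$ with $|\varphi h-g|<\varepsilon$. The map
$\eta\varphi\colon\varphi^{-1}(B)\to M$ extends to $\Phi\colon Z\to P$.
Applying $\eta$ to the linear homotopy shows that $\Phi h|F\simeq f$ in $M$.
The homotopy extension theorem, applied to a finite subcomplex containing
$M\cup\Phi(Z)$, extends $f$ over $Y$.

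\smallskip
\emph{Claim 2 (cf.\ \cite[Theorem 3.4]{kv2}). Let $Y$ be a compactum. Suppose
that every map of a closed subset of $Y$ to a non-empty good compactum $Z$
extends to a map of $Y$ into some good compactum $C\supset Z$. Then
$P\in AE(Y)$.}

Let $g\colon Y\to\I^r$, and let $K$ be a triangulation of $\I^r$. For
subcomplexes $K'\supset K^{(0)}$ we construct a good $Z\supset K^{(0)}$ and maps
$h\colon g^{-1}(K')\to Z$, $\varphi\colon Z\to K'$ such that $\varphi$ fixes
$K^{(0)}$ and
\[
\varphi h(g^{-1}(\tau))\subset\tau\quad\text{for all simplices }\tau\subset K'.
\]
For $K'=K^{(0)}$ take $Z=K^{(0)}$. Suppose that we add to $K'$ a simplex
$\sigma$ with $\partial\sigma\subset K'$. The map $h$ sends
$g^{-1}(\partial\sigma)$ into the good compactum
$Z_0=\varphi^{-1}(\partial\sigma)$. By hypothesis, $h|g^{-1}(\partial\sigma)$
extends to $H\colon Y\to C$ for some good $C\supset Z_0$. Replace $Z$ by
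$Z\cup_{Z_0}C$, define $h=H$ on $g^{-1}(\sigma)$, and extend $\varphi|Z_0$ to a
map $C\to\sigma$. This completes the induction. For $K'=K$ we get
$|\varphi h-g|\le\operatorname{mesh}K$, so Claim 1 applies.

\smallskip
Now let $f\colon X\to\I^\omega$ be a map and let $Z\subset\I^\omega$ be a
non-empty good compactum. As in \cite[Proposition 2.4]{kv1}, form the set
\[
X_Z=Z\sqcup(X\setminus f^{-1}(Z)).
\]
Let $\theta\colon X_Z\to\I^\omega$ be the inclusion on $Z$ and $f$ elsewhere.
Give $X_Z$ the topology generated by the open subsets of $X\setminus f^{-1}(Z)$
and the $\theta$-preimages of open sets. Let $\pi\colon X\to X_Z$ be $f$ on
$f^{-1}(Z)$ and the identity elsewhere. This map is continuous.

\smallskip
\emph{Claim 3. If $X\in\CC_P$, then $X_Z\in\CC_P$.}

Put $\rho=\dist(\theta(\cdot),Z)$. The $\theta$-preimages of balls form a base
at each point of $Z$, and the sets $\{\rho<\varepsilon\}$ form a base of
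neighborhoods of $Z$. The coordinates of $\theta$, together with the functions
on $X$ that vanish on some $\pi^{-1}\{\rho<\varepsilon\}$, show that $X_Z$ is
Tychonov. If $X$ is metrizable, regard it as a bounded subset of a normed space
$E$. Then $z\mapsto(z,0)$, $x\mapsto(f(x),\rho(x)x)$ embeds $X_Z$ in
$\I^\omega\times E$. Since $X_Z$ is the union of $Z$ and an open subspace of
$X$, it is separable, Polish or $\sigma$-compact whenever $X$ is. Thus
$X_Z\in\CC$.

Let $B\subset X_Z$ be closed, let $u\colon X_Z\to\I$ equal $1$ on $B$, and let
$\varphi\colon\{u>0\}\to P$. Extend the restriction of $\varphi$ to
$Z_1=Z\cap\{u\ge1/4\}$ to a map $\psi\colon Z\to P$. Each point of $Z_1$ has a
countable base, so it has a neighborhood that $\varphi$ sends into a finite
subcomplex. (Otherwise the image of a convergent sequence would meet infinitely
many cells.) Hence, for some $\varepsilon>0$, a finite subcomplex $M$ contains
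both $\psi(Z)$ and $\varphi(\{u\ge1/4\}\cap\{\rho<\varepsilon\})$.

Embed $M$ in $\R^r$ with a neighborhood retraction $\eta$, and extend $\psi$ to
$\bar\psi\colon\I^\omega\to\R^r$. Choose $\mu\colon X_Z\to\I$ equal to $1$ on
$\{u\ge1/2\}$ and to $0$ on $\{u\le1/3\}$. The map
$\chi=\mu\varphi+(1-\mu)\bar\psi\theta$ is continuous on $\{\rho<\varepsilon\}$
and equals $\psi$ on $Z$. After decreasing $\varepsilon$, the map $\eta\chi$ is
defined on $\{\rho<\varepsilon\}$. Together with $\varphi$ it gives a map
\[
\varphi'\colon U'=\{\rho<\varepsilon\}\cup\{u>1/2\}\to P .
\]
The set $U'$ is the cozero set of a function equal to $1$ on
$B'=\{\rho\le\varepsilon/2\}\cup B$. Since $P\in AE(X)$, the map
$\varphi'\pi|\pi^{-1}(B')$ extends over $X$. This extension on
$X_Z\setminus Z$ and $\varphi'$ on $\{\rho<\varepsilon/2\}$ together extend
$\varphi|B$ over $X_Z$. Claim 3 is proved.

\smallskip
(a) $\Longrightarrow$ (b). Let $X\in\CC_P$. We check the hypothesis of Claim 2
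for $\beta X$. Let $A\subset\beta X$ be closed and let $h\colon A\to Z$, where
$Z\subset\I^\omega$ is good and non-empty. Extend $h$ to
$\bar h\colon\beta X\to\I^\omega$ and form $X_Z$ using $f=\bar h|X$. By
Claim 3 and (a), $X_Z$ has a compactification $C'$ with $P\in AE(C')$. Let
$H\colon\beta X\to C'$ extend $\pi$. If a net $x_\alpha$ in $X$ converges to
$a\in A$, then $f(x_\alpha)\to h(a)\in Z$, and so $\pi(x_\alpha)\to h(a)$ in
$X_Z$. Therefore $H|A=h$. Finally, extend the inclusion $Z\to\I^\omega$ over
$C'$ and factor the extension through a good compactum $C$, using (F). The map
$C'\to C$ embeds $Z$, and its composition with $H$ is the required extension.

\smallskip
(b) $\Longrightarrow$ (c). We first show that $P\in AE(\beta Y)$ for every sum
$Y=\oplus\{Z_t\colon t\in T\}$ of good compacta. (The reduction to countable
sums is due to Rubin, see \cite[Section 3]{cdsvv}.) A map of a closed set
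$F\subset\beta Y$ to $P$ extends to a map $f\colon V\to M$, where $V$ is a closed
neighborhood of $F$ and $M$ is a finite subcomplex. We claim that there is a
finite subcomplex $N\supset M$ such that every $f|V\cap Z_t$ extends to a map
$Z_t\to N$.

The homotopy groups of finite complexes are countable. Hence the finite
subcomplexes containing $M$ represent only countably many homotopy types
relative to $M$. Let $N_1,N_2,\dots$ represent them all. If the claim fails,
then for each $i$ there is $t_i$ such that $f|V\cap Z_{t_i}$ has no extension
$Z_{t_i}\to N_i$. The union $Y_0$ of the $Z_{t_i}$ belongs to $\CC_P$, and its
closure in $\beta Y$ is $\beta Y_0$. By (b), $f|V\cap\beta Y_0$ extends to a map
of $\beta Y_0$ into a finite subcomplex containing $M$, and hence into some
$N_i$. This contradiction proves the claim. The resulting map $Y\to N$ extends
over $\beta Y$, and it equals $f$ on $F$ because $F$ lies in the closure of
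$V\cap Y$.

The rest follows \cite{chi} and \cite{kv1}. Index the summands by all maps
$g_t\colon Z_t\to\I^\omega$ of good compacta $Z_t\subset\I^\omega$. These
define a map $\beta Y\to\I^\omega$, which by (F) factors through a good
compactum $K_P$. Every $g_t$ lifts to $K_P$. If $X\in\CC_P$, then by (b) and (F)
every map $X\to\I^\omega$ factors through some $g_t$, so it lifts as well.

\smallskip
(c) $\Longrightarrow$ (b). Given $X\in\CC_P$ and
$g\colon\beta X\to\I^r\subset\I^\omega$, lift $g|X$ to $K_P$ and extend the lift
over $\beta X$. Thus $g$ factors through a good compactum, and Claim 1 applies.

The implications (b) $\Longrightarrow$ (a) and (d) $\Longrightarrow$ (a) are
clear. For the separable classes (c) $\Longrightarrow$ (d), because a lift of an
embedding $X\to\I^\omega$ is an embedding.
\end{proof}

A complex $P$ is \emph{quasi-finite} if each finite subcomplex $M$ lies in a
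finite subcomplex $N$ with the following property: if $P\in AE(X)$, then every
map of a closed set $A\subset X$ to $M$ extends to a map $X\to N$. (For
non-normal $X$, one considers only maps whose compositions with real functions
on $N$ extend over $X$.) By \cite[Theorem 2.1]{kv1}, this is equivalent to
condition (b) for the class of all spaces.

\begin{cor}\label{C:qf}
A CW-complex $P$ has the property in Problem A if and only if it is
quasi-finite. For countable $P$, each of the following is also equivalent to
quasi-finiteness:
\begin{enumerate}
\item Every Polish space $X$ with $P\in AE(X)$ has a compactification $bX$ with
$P\in AE(bX)$.
\item $P$ has the property in Problem B.
\end{enumerate}
\end{cor}

\begin{proof}
The first statement is Theorem \ref{T:main} for the class of all spaces. The
same theorem shows that quasi-finiteness implies (2), and (2) implies (1).
Assume (1), with $P$ countable. Up to homotopy equivalence $P$ is a locally
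finite polyhedron. Let $X$ be any sum of Polish spaces having $P$ as an absolute
extensor. By condition (c) for Polish spaces, every map $X\to\I^\omega$ lifts to
$K_P$, so $P\in AE(\beta X)$ by Claim 1. According to \cite[Theorem 2.1]{chi},
this implies condition (b) for all spaces.
\end{proof}

Polish spaces cannot be replaced by $\sigma$-compact metrizable ones in (1).
Indeed, let $P=\bigvee_pK(\Z_{(p)},1)$. By Bockstein's theorem, a
$\sigma$-compact metrizable $X$ with $P\in AE(X)$ has $\dim X\le1$, and so
$P\in AE(\beta X)$. But $P$ is not quasi-finite \cite[Section 3]{cdsvv}.

\subsection{A space with no compactification of finite cohomological dimension}

The next proposition adapts to lifting problems a method of Dydak and Walsh
\cite{dw2} and Levin \cite{levin0,levin}. Here lifts are understood up to
homotopy.

\begin{pro}\label{P:compacta}
Let $\mathcal P$ be a countable family of countable connected complexes. Let
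$v\colon N\to M$ be a map of simply connected complexes with finite homotopy
groups. Suppose that $\Map_*(P,M)$ and $\Map_*(P,N)$ are weakly contractible
for all $P\in\mathcal P$. If $K$ is a compact polyhedron and $g\colon K\to M$
does not lift to $N$, then there are a metrizable compactum $Y$ and a map
$y\colon Y\to K$ such that $P\in AE(Y)$ for all $P\in\mathcal P$ and $gy$ does
not lift to $N$.
\end{pro}

\begin{proof}
We may assume that the members of $\mathcal P$ are simplicial. Let $A\subset K$
be a subpolyhedron and $\varphi\colon A\to P$ a PL map, $P\in\mathcal P$. We
first find a compact polyhedron $K'$ and a PL map $q\colon K'\to K$ such that
$\varphi q|q^{-1}(A)$ extends over $K'$ and $gq$ does not lift to $N$.

Extend $\varphi$ to a PL map on a closed polyhedral neighborhood $U$ of $A$. Let
$V$ be the closure of $K\setminus U$, and put
\[
E=\{(x,\varphi(x))\colon x\in U\}\cup(V\times P)\subset K\times P,
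\]
with projection $q\colon E\to K$. The projection $E\to P$ extends
$\varphi q|q^{-1}(A)$. For $S=M$ or $N$, the space $\Map(E,S)$ is the homotopy
pull-back of
\[
\Map(U,S)\to\Map(U\cap V,S)\leftarrow\Map(V\times P,S).
\]
By hypothesis, $\Map(V,S)\to\Map(V\times P,S)$ is a weak equivalence. Therefore
$q^*\colon[K,S]\to[E,S]$ is bijective, and $gq$ does not lift to $N$.

Exhaust $P$ by finite subcomplexes $P_k\supset\varphi(U)$ and put
$E_k=E\cap(K\times P_k)$. The sets $[E_k,S]$ and the fundamental groups of
$\Map(E_k,S)$ are finite. In particular $[E,S]=\varprojlim[E_k,S]$. If every
$gq|E_k$ lifted, the non-empty finite sets of classes of lifts would have a
non-empty inverse limit, and $gq$ would lift. So $K'=E_k$ works for some $k$.

Iterate this step to get an inverse sequence $K=K_0\leftarrow K_1\leftarrow
\cdots$. For each $i$ there are countably many triples consisting of a
subcomplex $A$ of an iterated barycentric subdivision of $K_i$, a complex
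$P\in\mathcal P$, and a homotopy class $A\to P$. Arrange that the pull-back of
each triple is treated at some later step, and let $Y=\varprojlim K_i$. Every map
of a closed subset of $Y$ to $P\in\mathcal P$ is homotopic to one induced by such
a triple, so $P\in AE(Y)$. A lift of $Y\to M$ would give a lift of $K_i\to M$ for
some $i$, which is impossible.
\end{proof}

\begin{thm}\label{T:infinite}
There is a $\sigma$-compact Polish space $X$ with the following properties.
\begin{itemize}
\item[(a)] $\dim_GX\le2$ for all groups $G$, and $\dim_GX\le1$ if $G=\Q$ or $G$
is a torsion group.
\item[(b)] If a compactum $C$ contains $X$, then $\dim_GC=\infty$ for every
group $G$ that is not a vector space over $\Q$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\mathcal P$ consist of $K(\Q,1)$ and all $K(\Z/q,1)$, $q$ prime. Let $S$ be
a finite simply connected complex with finite homotopy groups. Then
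$\Map_*(K(\Z/q,1),S)$ is weakly contractible by Miller's theorem \cite{miller},
which asserts this for every finite-dimensional complex $S$. The space
$\Map_*(K(\Q,1),S)$ is weakly contractible by obstruction theory, since the
reduced cohomology of $K(\Q,1)$ with finite coefficients vanishes. So
Proposition \ref{P:compacta} applies to maps between such complexes. By
Bockstein's theorem and inequalities, the compacta it produces satisfy (a).

Fix a prime $p$ and $m\ge2$, and let $M=S^m\cup_pe^{m+1}$. Its homotopy groups
are finite $p$-groups. Proposition \ref{P:compacta}, with $N$ a point and
$g=\operatorname{id}_M$, gives a compactum $Z\subset\I^\omega$ satisfying (a) and
an essential map $z\colon Z\to M$. Extend $z$ to $\bar z\colon O\to M$, where
$O$ is a neighborhood of $Z$ in $\I^\omega$. Let
$\pi_j\colon\I^\omega\to\I^j\subset\I^\omega$ be the projection. Choose a compact
polyhedron $K_j\subset\I^j$ that contains $\pi_j(Z)$ and lies in its
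$2^{-j}$-neighborhood. For all large $j$ we have $K_j\subset O$ and
$\bar z\pi_j|Z\simeq z$, so $g_j=\bar z|K_j$ is essential. We consider only such
$j$, and assume $j\ge m$.

The $j$-connected cover $M\langle j\rangle$ of $M$ has finite reduced homology
groups. By \cite[Proposition 4C.1]{hatcher} we may give it a cell structure with
one vertex, and with one generator cell and one relator cell for each cyclic
summand of these groups. Let $N_{j,r}$, $r\ge1$, be the union of the $r$-skeleton
and the relator $(r+1)$-cells. These finite complexes exhaust
$M\langle j\rangle$. They are $j$-connected and have finite reduced homology,
hence finite homotopy groups. Since $\dim K_j\le j$, the essential map $g_j$ does
not lift to $N_{j,r}$. Proposition \ref{P:compacta} gives compacta
$Y_{j,r}\subset\I^\omega$ satisfying (a) and maps $y_{j,r}\colon Y_{j,r}\to K_j$
such that
\begin{equation}\label{E:nolift}
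g_jy_{j,r}\ \text{ does not lift to }N_{j,r}.
\end{equation}

Put $t_{j,r}=2^{-j}(1+2^{-r})$. Embed $Z$ and $Y_{j,r}$ in
$\I^\omega\times\I\times\I^\omega$ by
\[
x\mapsto(x,0,0),\qquad y\mapsto(y_{j,r}(y),\,t_{j,r},\,t_{j,r}y),
\]
and let $X_{p,m}$ be the union of the images. Then $X_{p,m}\setminus Z$ is the
topological sum of the $Y_{j,r}$, so $X_{p,m}$ is $\sigma$-compact and Polish.
Every neighborhood of $Z$ in $X_{p,m}$ contains $\bigcup_rY_{j,r}$ for all large
$j$. Let $X=\oplus_{p,m}X_{p,m}$. It satisfies (a) by the sum theorem.

Suppose that a compactum $C\supset X_{p,m}$ has $\dim_{\Z/p}C<m$. Extend $z$ to
$z'\colon B\to M$, where $B$ is a closed neighborhood of $Z$ in $C$. The map $z'$
and the composition of $\bar z$ with the first projection agree on $Z$. Hence they
are homotopic on a neighborhood of $Z$ in $X_{p,m}$. So there is $j$ such that
\[
Y_{j,r}\subset B\quad\text{and}\quad z'|Y_{j,r}\simeq g_jy_{j,r}
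\quad\text{for all }r.
\]
The obstructions to lifting $z'$ through the Whitehead tower to
$M\langle j\rangle$ lie in the groups $H^i(B;\pi_iM)$, $m\le i\le j$. These groups
vanish, because $\dim_{\Z/p}B<m$ and $\pi_iM$ is a finite $p$-group. Since $B$ is
compact, the lift takes values in some $N_{j,r}$. This contradicts
\eqref{E:nolift}.

Thus every compactum $C\supset X$ has $\dim_{\Z/p}C=\infty$ for all $p$. If $G$
is not a rational vector space, its Bockstein basis contains $\Z_{(p)}$, $\Z/p$
or $\Z/p^\infty$ for some $p$. Hence $\dim_GC\ge\dim_{\Z/p}C-1=\infty$.
\end{proof}

\subsection{Rational coefficients}

In this subsection a \emph{polyhedron} is a countable locally finite simplicial
complex. Fix $d\ge2$. For a map $r\colon R\to K$ to a polyhedron and a subcomplex
$B\subset K$, write $R(B)=r^{-1}(B)$. A map $T\to K$ of polyhedra is called
\emph{thin} if, for every simplex $\sigma$ of $K$, the \emph{block} $T(\sigma)$ is
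a non-empty finite simply connected subcomplex and
\[
H^i(T(\sigma),T(\partial\sigma);\Q)=0\quad\text{for }i>d .
\]
Thin maps are proper, and they remain thin when $T$ is subdivided.

We use a variant of the Edwards--Walsh resolution \cite{walsh,dra}. Let $K$ be a
polyhedron, let $R_0=K^{(d)}$, and let $r\colon R_0\to K$ be the inclusion. Given
$R_{l-1}$, choose a simplex $\sigma_l$ of dimension $>d$ and a simplicial map to
$R_{l-1}(\sigma_l)$ from a triangulated Moore space
\[
M(p,i)=S^i\cup_pe^{i+1},\qquad p\text{ prime},\ i\ge d-1 .
\]
Obtain $R_l$ by attaching the simplicial mapping cone of this map. We call
$c_l=R_l\setminus R_{l-1}$ the $l$-th \emph{cone}, and extend $r$ so that it sends
$c_l$ into the interior of $\sigma_l$. Put $R=\bigcup R_l$, with the weak topology.
(If $\dim K\le d$, put $R=K$.) Only countably many homotopy classes are involved,
so we can make the choices in such a way that every map $M(p,i)\to R(\sigma)$,
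$i\ge d-1$, is null-homotopic in $R(\sigma)$. We call $r\colon R\to K$ a
\emph{resolution} of $K$.

\begin{pro}\label{P:resolution}
A resolution $r\colon R\to K$ has the following properties.
\begin{itemize}
\item[(a)] If $Y$ is metrizable, $\dim_{\Q}Y\le d$ and $g\colon Y\to K$, then there
is a map $Y\to R$ sending $g^{-1}(\sigma)$ into $R(\sigma)$ for every simplex
$\sigma$.
\item[(b)] If $B\subset K$ is a finite simply connected subcomplex, then the
homotopy fibre of $R(B)\to B$ is $(d-1)$-connected, and its homotopy groups are
rational vector spaces.
\item[(c)] Let $T\subset R$ be a subcomplex that is the union of $K^{(d)}$ and some
of the cones, finitely many over each simplex. Then $T$ is a polyhedron and $r|T$
is thin.
\end{itemize}
\end{pro}

\begin{proof}
If $\dim\sigma\le d$, then $R(\sigma)=\sigma$. Let $\dim\sigma>d$. Up to homotopy,
a cone adds only cells of dimension $\ge d$, and it does not change rational
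homology. So $R(\sigma)$ is $(d-1)$-connected, and $\sigma^{(d)}\subset R(\sigma)$
is a rational homology equivalence. For $i\ge d-1$, the exact sequence
\[
\pi_{i+1}\xrightarrow{\,p\,}\pi_{i+1}\to[M(p,i),R(\sigma)]\to\pi_i
\xrightarrow{\,p\,}\pi_i
\]
has trivial middle term. Hence the groups $\pi_i=\pi_iR(\sigma)$ are uniquely
divisible. Therefore $R(\sigma)$ is the rationalization of $\sigma^{(d)}$, which
is homotopy equivalent to a finite wedge of rational spheres $S^d_{\Q}$.

(a) The space $S^d_{\Q}$ has at most two non-zero homotopy groups. They are equal
to $\Q$ and lie in degrees $\ge d$. So $S^d_{\Q}\in AE(Y)$ by obstruction theory.

Next, $L_1,L_2\in AE(Y)$ implies $L_1\vee L_2\in AE(Y)$. Indeed, let
$f\colon A\to L_1\vee L_2$, where $A$ is closed. Comparing the distances to the
sets $f^{-1}(L_i)$ gives a closed cover $Y=Y_1\cup Y_2$ with
$Y_i\cap A=f^{-1}(L_i)$. Send $Y_1\cap Y_2$ to the base point, and then extend over
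$Y_i$ with values in $L_i$.

Thus $R(\sigma)\in AE(Y)$ for all $\sigma$. The required map is now constructed on
the locally finite family of closed sets $g^{-1}(\sigma)$ by induction on
$\dim\sigma$.

(b) Up to homotopy, $R(B)$ is obtained from $B^{(d)}$ by attaching cells of
dimension $\ge d$, and $B$ by attaching cells of dimension $>d$. So $R(B)\to B$ is
bijective on $\pi_i$ for $i<d$ and surjective for $i=d$. Hence the fibre $F$ is
$(d-1)$-connected. All $R(\sigma)$ are $\Z/p$-acyclic, so $R(B)\to B$ is a
$\Z/p$-homology equivalence by the Mayer--Vietoris sequence. As $B$ is simply
connected, the Serre spectral sequence shows that $F$ is $\Z/p$-acyclic. This holds
for every $p$, so the simply connected space $F$ is rational.

(c) The block $T(\sigma)$ is obtained from $\sigma^{(d)}$ by successively attaching
finitely many cones with connected bases. So it is finite and simply connected.
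Since $K$ is locally finite, so is $T$. If $\dim\sigma\le d$, then
$(T(\sigma),T(\partial\sigma))=(\sigma,\partial\sigma)$. Otherwise $T(\sigma)$ is
obtained from $T(\partial\sigma)$ by attaching cones with rationally acyclic bases,
and the pair has no rational cohomology.
\end{proof}

\begin{pro}\label{P:squeeze}
Let $T\to K$ be thin. Then there are a locally compact separable metrizable space
$D$ with $\dim_{\Q}D\le d$ and maps $a\colon T\to D$, $b\colon D\to K$ such that
$ba(T(\sigma))\subset\sigma$ for every simplex $\sigma$ of $K$.
\end{pro}

\begin{proof}
Put $T_0=K$ and $T_1=T$, and let $\rho_0\colon T_1\to T_0$ be the given map. We
construct thin maps $\rho_i\colon T_{i+1}\to T_i$ and maps
$s_i\colon T_i\to T_{i+1}$, $i\ge1$, such that $\rho_is_i$ sends each block of
$\rho_{i-1}$ into itself.

Suppose that $\rho_{i-1}$ is given. Choose a complete metric on $T_i$, making
$\rho_{i-1}$ non-expanding if $i>1$. Subdivide $T_i$ so that its mesh is less than
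$2^{-i}$, and let $r\colon R\to T_i$ be a resolution of this subdivision. We
construct $s_i\colon T_i\to R$ together with a homotopy
$rs_i\simeq\operatorname{id}$ that keeps each block $B=T_i(\sigma)$ in itself. On
$B$, these data amount to a section of the fibration associated with
$R(B)\to B$. By induction on $\dim\sigma$, the section is already given over
$T_i(\partial\sigma)$. As $B$ is simply connected, the obstructions to extending it
lie in the groups
\[
H^{k+1}(B,T_i(\partial\sigma);\pi_kF),\qquad k\ge d,
\]
with constant coefficients, where $F$ is the fibre. They vanish by thinness and
Proposition \ref{P:resolution}(b).

Since $rs_i$ preserves blocks, the set $(rs_i)^{-1}(\tau)$ is compact for each
simplex $\tau$ of $T_i$. So $s_i$ sends it into $R_{l(\tau)}(\tau)$ for some
$l(\tau)$. Put $T_{i+1}=\bigcup_\tau R_{l(\tau)}(\tau)$ and $\rho_i=r|T_{i+1}$.
Each simplex of $T_i$ meets only finitely many others, so
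Proposition \ref{P:resolution}(c) shows that $\rho_i$ is thin. This completes the
induction.

Let $D=\varprojlim(T_i,\rho_i)$, with projections $p_l\colon D\to T_l$ and
$p_l^i\colon T_i\to T_l$. The bonding maps are proper, so $D$ is locally compact.
Put $t_i=s_{i-1}\cdots s_1\colon T\to T_i$. The points $t_i(x)$ and
$\rho_it_{i+1}(x)=\rho_is_it_i(x)$ lie in a common block of $T_i$, and
$\rho_{i-1}$ sends this block into a simplex of $T_{i-1}$. Therefore
\[
\dist(p_l^it_i,\,p_l^{i+1}t_{i+1})\le2^{1-i}\qquad(1\le l<i).
\]
The uniform limits $a_l=\lim_ip_l^it_i$ are compatible and define
$a\colon T\to D$. For a simplex $\sigma$ of $K$, the set
$(p_1^i)^{-1}(T(\sigma))$ is a union of blocks of $T_i$. By induction,
$p_1^it_i(T(\sigma))\subset T(\sigma)$ for all $i$. Hence
$a_1(T(\sigma))\subset T(\sigma)$, and we may take $b=\rho_0p_1$.

By the sum theorem, it remains to show that $H^{d+1}(E,A;\Q)=0$, where
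$E=p_1^{-1}(E_1)$ for a finite subcomplex $E_1\subset T_1$ and $A\subset E$ is
closed. Put $E_i=(p_1^i)^{-1}(E_1)$. By continuity, a class in $H^{d+1}(E,A;\Q)$
comes from $H^{d+1}(E_l,O;\Q)$ for some $l$ and some closed neighborhood $O$ of
$p_l(A)$ in $E_l$. Let $A_i$ be the union of the simplices of $E_i$ that meet
$p_i(A)$. For large $i$ we have $p_l^i(A_i)\subset O$. So the class comes from
$H^{d+1}(E_{i+1},\rho_i^{-1}(A_i);\Q)$. This group vanishes, as one sees from the
thinness of $\rho_i$ by adding simplices to $A_i$ one at a time.
\end{proof}

A map of a non-compact space into a resolution need not land in a thin subcomplex.
The next proposition overcomes this at the cost of one dimension.

\begin{pro}\label{P:factor}
Let $X$ be a separable metrizable space with $\dim_{\Q}X\le n$, $n\ge1$, and let
$g\colon X\to K$ be a map to a polyhedron. Then there are a polyhedron $T$, a
locally compact separable metrizable space $D$ with $\dim_{\Q}D\le n+1$, and maps
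$X\to T\to D\to K$ whose composition sends $g^{-1}(\sigma)$ into $\sigma$ for every
simplex $\sigma$.
\end{pro}

\begin{proof}
Let $d=n+1$ and $S^1=\R/\Z$. Triangulate $K\times S^1$ so that $K\times\{0\}$ and
all $\sigma\times S^1$ are subcomplexes, and let $R\to K\times S^1$ be a
resolution. We have $\dim_{\Q}(X\times S^1)\le d$ \cite{kod}.
Proposition \ref{P:resolution}(a), applied to $g\times\operatorname{id}$, gives a
map $\Phi\colon X\times S^1\to R$.

Each $x\in X$ has a neighborhood $U$ with $\Phi(U\times S^1)\subset R_l$ for some
$l$. Otherwise there would be a sequence $x_l\to x$ such that the image of the
compact set $\{x,x_1,x_2,\dots\}\times S^1$ lies in no $R_l$. Using a partition of
unity, choose a map $\lambda\colon X\to[1,\infty)$ such that
\begin{equation}\label{E:lambda}
\Phi(\{x\}\times S^1)\cap c_l\ne\emptyset\ \Longrightarrow\ l\le\lambda(x).
\end{equation}

Lift the triangulation to $K\times\R$, and let $\tilde R\to K\times\R$ be the
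pull-back of $R$. For each simplex $\tau$ of $K\times\R$, the covering map
identifies $\tilde R(\tau)$ with the part of $R$ over the image of $\tau$. Through
these identifications $\Phi$ defines a map $\tilde\Phi\colon X\times\R\to\tilde R$
such that $\tilde\Phi(x,t)\in\tilde R(\tau)$ whenever $(g(x),t)\in\tau$.

Let $T\subset\tilde R$ be the union of the $d$-skeleton of $K\times[1,\infty)$
and, for each $l$, of those lifts of $c_l$ that lie over $K\times[l,\infty)$. The
cone $c_l$ is attached only to the skeleton and to earlier cones, over faces of
$\sigma_l$. So $T$ is a subcomplex. It has finitely many cones over each simplex,
and the proof of Proposition \ref{P:resolution}(c) shows that
$T\to K\times[1,\infty)$ is thin.

Define $e(x)=\tilde\Phi(x,\lambda(x))$. The smallest simplex $\tau$ containing
$(g(x),\lambda(x))$ lies in $K\times[\lfloor\lambda(x)\rfloor,\infty)$. By
\eqref{E:lambda}, $e(x)\in T(\tau)$. Also $\tau\subset\sigma\times[1,\infty)$
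whenever $g(x)\in\sigma$. It remains to apply Proposition \ref{P:squeeze} to
$T\to K\times[1,\infty)$ and to project to $K$.
\end{proof}

\begin{thm}\label{T:rational}
Every separable metrizable space $X$ with $\dim_{\Q}X\le n$, $n\ge1$, has a
metrizable compactification $bX$ with $\dim_{\Q}bX\le n+1$.
\end{thm}

\begin{proof}
Let $X\subset\I^\omega$, and let $\pi_i\colon X\to\I^i\subset\I^\omega$ be the
projection. Let $T_0$ be a point and $e_0\colon X\to T_0$ the constant map. Suppose
that we have a polyhedron $T_{i-1}$ with a complete metric and a map
$e_{i-1}\colon X\to T_{i-1}$. Triangulate $T_{i-1}\times\I^i$ with mesh less than
$2^{-i}$ in the maximum metric. Proposition \ref{P:factor}, applied to
$(e_{i-1},\pi_i)$, gives maps
\[
X\xrightarrow{\,e_i\,}T_i\to D_i\to T_{i-1}\times\I^i .
\]
Let $w_i\colon T_i\to T_{i-1}$ and $q_i\colon T_i\to\I^i$ be the components of the
composition of the last two maps. Then
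\[
\dist(w_ie_i,e_{i-1})\le2^{-i},\qquad\dist(q_ie_i,\pi_i)\le2^{-i}.
\]
Give $T_i$ a complete metric in which $w_i$ and $q_i$ are non-expanding, and
continue.

The uniform limits $f_l=\lim_iw_{l+1}\cdots w_ie_i$ satisfy $w_lf_l=f_{l-1}$ and
$\dist(f_l,e_l)\le2^{-l}$. Hence $q_lf_l$ converges uniformly to the inclusion
$X\to\I^\omega$. It follows that $(f_l)$ embeds $X$ in $\varprojlim T_l$. Since
$w_l$ factors through $D_l$, this limit is $\varprojlim D_l$, with bonding maps
$D_l\to T_{l-1}\to D_{l-1}$.

Let $D_l^+=D_l\cup\{\infty\}$ be the one-point compactification, with $\infty$
isolated if $D_l$ is compact. Put $C_1=D_1^+$. Given a metrizable compactum
$C_{l-1}\supset D_{l-1}$, let $C_l\subset C_{l-1}\times D_l^+$ be the union of
$C_{l-1}\times\{\infty\}$ and the graph of the bonding map $D_l\to C_{l-1}$. This
set is closed, so it is a metrizable compactum containing $D_l$. The projection
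$C_l\to C_{l-1}$ extends the bonding map. By induction and the sum theorem,
$\dim_{\Q}C_l\le n+1$. Thus $\varprojlim C_l$ is a metrizable compactum with
$\dim_{\Q}\le n+1$. It contains $\varprojlim D_l$, and hence $X$. Take the closure
of $X$ in it.
\end{proof}

\begin{cor}\label{C:values}
Let $G$ be a non-trivial abelian group and $n\ge1$.
\begin{enumerate}
\item If $G$ is a vector space over $\Q$, then $c(G,n)=n+1$.
\item If $G$ is not a vector space over $\Q$, and $n\ge2$ or $G$ is a torsion
group, then $c(G,n)=\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
Statement (2) follows from Theorem \ref{T:infinite}. In case (1), the group $\Q$
is a direct summand of $G$, so $\dim_{\Q}\le\dim_G$. Equality holds for compacta
and for $\sigma$-compact metrizable spaces. Theorem \ref{T:rational} therefore
gives $c(G,n)\le n+1$.

For the lower bound we exhibit a sum $X$ of countably many metrizable compacta
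with $\dim_{\Q}X\le1$ and $\dim_{\Q}\beta X=\infty$ (cf.\
\cite[Theorem 1.4]{levin}). For a prime $p$ and $m\ge2$, apply
Proposition \ref{P:compacta} with $\mathcal P=\{K(\Q,1)\}$, with $N$ a point, and
with an essential map $g\colon S^m\to K(\Z/p,m)$. We get a compactum $Y_{p,m}$
with $\dim_{\Q}Y_{p,m}\le1$ and a map $Y_{p,m}\to S^m$ that is non-zero on
$H^m(\,\cdot\,;\Z/p)$. Let $X=\oplus_{p,m}Y_{p,m}$. For fixed $m$, these maps
extend to a map into $S^m$ of the closed subset $F_m=\beta(\oplus_pY_{p,m})$ of
$\beta X$. The pull-back of a generator of $H^m(S^m;\Z)$ is non-zero modulo every
prime, so it has infinite order. Hence $H^m(F_m;\Q)\ne0$ for all $m\ge2$, and
$\dim_{\Q}\beta X=\infty$.

So condition (b) of Theorem \ref{T:main} fails for $P=K(\Q,n)$ in the class of
$\sigma$-compact metrizable spaces. Then (a) fails too, which gives $c(G,n)>n$.
\end{proof}

In particular, take $P=K(\Q,n)$ and $L=K(\Q,n+1)$. Every separable metrizable
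space $X$ with $P\in AE(X)$ has a compactification $bX$ with $L\in AE(bX)$, but
$L\in AE(\beta X)$ can fail. So the equivalence of (a) and (b) in
Theorem \ref{T:main} depends on using the same complex for the space and for its
compactification.

\end{document}
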